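\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
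\newtheorem{ques}[equation]{Question}

\title{Stable homotopy classification of quasi-free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an algebraic Kirchberg--Phillips theorem: over any field, bivariant algebraic $K$-theory classifies all finitely generated, quasi-free, central simple algebras up to stable polynomial homotopy equivalence. The stabilization is by tensor powers of one explicit algebra, which is $kk$-equivalent to the ground field. For the proof we show that $kk(A,-)$ is computed by algebra homomorphisms, and commutes with filtered colimits, whenever $A$ is finitely generated and quasi-free.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a field. The theorem of Kirchberg and Phillips \cite{kirchberg,phillips} classifies unital, separable, nuclear, purely infinite simple $C^*$-algebras by Kasparov's bivariant $K$-theory. Its hypotheses are properties of the algebra, and no presentation is involved. The algebraic analogues in the literature start instead from a graph. Using the bivariant algebraic $K$-theory $kk$ of Corti\~nas and Thom \cite{kk}, Corti\~nas and Montero classified purely infinite simple Leavitt path algebras of finite graphs up to polynomial homotopy \cite{cm}. Corti\~nas obtained a version with involutions \cite{kkh}, and Arnone a graded version for primitive graphs \cite{arnone}. Bilich and Dor-On have since disproved Hazrat's graded classification conjecture, already for primitive graphs \cite{bd}, so in Arnone's theorem homotopy cannot be replaced by isomorphism. We address the other question raised by this line of work, which is surveyed in \cite{survey}.

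\begin{ques}\label{q:main}
Is there a class of algebras, defined by intrinsic properties, which $kk$ classifies up to homotopy?
\end{ques}

In our answer, quasi-freeness takes the place of nuclearity. A unital algebra $A$ is \emph{quasi-free} if the kernel of the multiplication $A\otimes A\to A$ is a projective bimodule \cite{cq}. Finitely generated examples include Leavitt path algebras of finite graphs, the Leavitt algebras $L(m,n)$, coordinate rings of smooth affine curves and, in characteristic zero, group algebras of finitely generated virtually free groups. We call a unital algebra \emph{central simple} if it is simple with center $\ell$; it may have infinite dimension. The class of finitely generated, quasi-free, central simple algebras contains the simple Leavitt path algebras of finite graphs. It is closed under tensoring with finite-dimensional central simple algebras, and under crossed products by arbitrary outer actions of finite groups of order invertible in $\ell$.

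In Section \ref{sec:O} we build a unital algebra $\cO_1$ from the cone and the suspension of $\ell$. Its unit map $\ell\to\cO_1$ is a $kk$-equivalence. Put $\cO_n=\cO_1^{\otimes n}$ and $\cO=\bigcup_n\cO_n$. Two unital algebras $A$ and $B$ are \emph{$\cO$-stably homotopy equivalent} if the inductive systems $(A\otimes\cO_n)_n$ and $(B\otimes \cO_n)_n$ are intertwined by unital homomorphisms up to polynomial homotopy (Definition \ref{defn:stable}). Our main result is the following.

\begin{thm}[Theorem \ref{thm:clasif}]\label{intro:clasif}
Let $A$ and $B$ be finitely generated, quasi-free, central simple algebras. There is an isomorphism in $kk(A,B)$ sending $[1_A]$ to $[1_B]$ if and only if $A$ and $B$ are $\cO$-stably homotopy equivalent.
\end{thm}

No universal coefficient theorem is assumed. As in the analytic case, the result follows from a classification of maps. Write $kk(A,B)_1$ for the set of classes which send $[1_A]\in KH_0(A)$ to $[1_B]$, where $KH$ is Weibel's homotopy $K$-theory.

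\begin{thm}[Theorem \ref{thm:maps}]\label{intro:maps}
Let $A$ be finitely generated, quasi-free and central simple, and let $B$ be any unital algebra. The unital homomorphisms $A\to B\otimes\cO$, up to homotopy and inner automorphisms, are in natural bijection with $kk(A,B)_1$.
\end{thm}

This is a counterpart of Phillips' description of $KK$ by asymptotic morphisms into an $\cO_\infty$-stabilized target \cite{phillips}. It gives an algebraic form of $\cO_2\otimes\cO_2\cong\cO_2$ for the Cuntz algebra: the Leavitt algebra $L_2$ is $\cO$-stably homotopy equivalent to $L_2\otimes L_2$ (Corollary \ref{coro:L2}). Ara and Corti\~nas showed that these two algebras are not even Morita equivalent \cite{ac}.

We make clear what is not proved. Our classification is a stable one. For Leavitt path algebras the results of \cite{cm} are sharper, as they need no stabilization, and we do not know whether it can be dropped from Theorem \ref{intro:clasif} for all purely infinite algebras (Question \ref{q:final}). It cannot be dropped from Theorem \ref{intro:maps}: for $A=L_2$ and $B=\ell[t]/(t^2)\otimes\Gamma$ or any other $kk$-trivial target it is harmless, but a $kk$-class between general algebras need not come from any homomorphism. Already for $A=\ell$, tensoring with $\cO$ is what turns $K_0$ into $KH_0$.

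The main step does not use simplicity. Let $G(A,R)$ be the group completion of the monoid of homotopy classes of homomorphisms from $A$ to matrix algebras over $R$.

\begin{thm}[Theorem \ref{thm:stable} and Corollary \ref{coro:colim}]\label{intro:stable}
Let $A$ be a finitely generated quasi-free algebra. For every unital algebra $B$ there is a natural isomorphism
\[
G(A,B\otimes\cO)\cong kk(A,B).
\]
Moreover, $kk(A,-)$ is a natural direct summand of $KH_0(Z\otimes-)$ for some algebra $Z$. In particular, it commutes with filtered colimits.
\end{thm}

The arguments of \cite{kkh,arnone} rest on Poincar\'e duality between a graph and its transpose, and on the parametrization of homomorphisms out of a Leavitt path algebra by units. Neither is available here. What replaces them is an estimate. The projective resolution of the bimodule $A$ has a contraction, given by Fox derivatives, whose coefficient at a long word lowers word length by a large amount (Lemma \ref{lem:fox}). The contraction can therefore be truncated to a finite sum, with a locally nilpotent error. In Section \ref{sec:duality} the truncation yields the algebra $Z$ and a fundamental class in $K_0(Z\otimes A)$. In Section \ref{sec:maps} the same estimate gives an absorption theorem for homomorphisms (Proposition \ref{prop:absorb}).

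Several ingredients have well-known models. The algebra $Z$ is built from a commutant modulo finite rank operators, as in Paschke duality \cite{paschke} and in Efimov's punctured neighborhood of infinity \cite{efimov}. The absorption theorem is modelled on those of Voiculescu \cite{voiculescu} and Kirchberg \cite{kirchberg}. The last step, in Section \ref{sec:clasif}, is an Elliott intertwining argument.

\section{Preliminaries}

Algebras and tensor products are over $\ell$. Algebras and homomorphisms need not be unital, but the letter $A$ always denotes a unital algebra.

\subsection{Homotopy and bivariant $K$-theory}
A homomorphism $R\to S[t]$ is an \emph{elementary homotopy} between its evaluations at $0$ and $1$. \emph{Homotopy}, written $\sim$, is the equivalence relation so generated. For unital homomorphisms $f,g\colon R\to S$, we write $f\sim_{\ad}g$ if $f\sim\ad(U)\circ g$ for some unit $U\in S$.

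Let $j$ be the functor from algebras to $kk$, and put $\Omega=t(1-t)\ell[t]$. We use the following facts.
\begin{enumerate}[(K1)]
\item The functor $j$ is homotopy invariant and $M_\infty$-stable, and it sends extensions to distinguished triangles. Tensoring with an algebra descends to $kk$, and $kk(\ell,R)=KH_0(R)$ \cite{kk}. The inclusion of a full corner of a unital algebra is a $kk$-equivalence \cite[Lemma 8.12]{kkh}.
\item The category $kk$ is the localization of the category of algebras at the $kk$-equivalences \cite{erc}. Thus each of its arrows is a composite of arrows $j(f)$ and inverses of such.
\item We have $KH_0(R)=\colim_n K_{-n}(R\otimes\Omega^{\otimes n})$, where the colimit is taken along the boundary maps of the extension $\Omega\to t\ell[t]\to\ell$. The functor $KH_0$ commutes with filtered colimits. See \cite{weibel} and \cite[Section 5]{friendly}.
\end{enumerate}

\subsection{Representations}
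Let $R$ be unital. A \emph{representation} of $A$ over $R$ is a unital $A$-$R$-bimodule $X$, with $\ell$ acting centrally, which is finitely generated and projective over $R$. It is \emph{full} if it is a generator as an $R$-module. A homomorphism $\phi\colon A\to M_n(R)$ gives the representation $\phi(1)R^n$, and every representation arises in this way. Hence representations can be pushed forward along any homomorphism $R\to M_k(R')$.

We call a representation $X$ over $R[t]$ an elementary homotopy between its specializations $X_0$ and $X_1$. Together with isomorphism, this generates the relation of \emph{homotopy of representations}. Homotopy classes form a monoid $\cV(A,R)$ under direct sum, whose group completion is $G(A,R)$. By (K1), there is a natural additive map $j\colon G(A,R)\to kk(A,R)$.

\begin{lem}\label{lem:reps}
\begin{enumerate}[i)]
\item If $0\to X'\to X\to X''\to0$ is an exact sequence of representations, then $X$ is homotopic to $X'\oplus X''$.
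\item If $X$ is a representation over $R[t]$ and $X_0$ or $X_1$ is full, then $X$, $X_0$ and $X_1$ are all full.
\end{enumerate}
\end{lem}
\begin{proof}
For i), split the sequence over $R$, so that $A$ acts by triangular matrices, and multiply the off-diagonal entry by $t$. For ii), say $X_0$ is full. Let $p(t)$ be an idempotent matrix with image $X$, and let $I$ be the ideal of $R[t]$ generated by its entries. Over $(R[t]/I)[s]$ the idempotent $p(st)$ vanishes at $s=1$. It is then divisible by every power of $s-1$, so it is zero. Thus the entries of $p(0)$ lie in $I$, and $I=R[t]$. Hence $X$ is full, and so are its specializations.
\end{proof}

The next argument goes back to Cuntz \cite{cuntz}.

\begin{lem}\label{lem:monoid}
Let $M$ be a commutative monoid, and let $M^\sharp$ be the set of elements which have every element of $M$ as a summand. If $M^\sharp\neq\emptyset$, then $M^\sharp$ maps bijectively onto the group completion of $M$.
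\end{lem}
\begin{proof}
Take $x\in M^\sharp$, write $x=2x+z$ and put $e=x+z\in M^\sharp$. Each $f\in M^\sharp$ has $x$ as a summand, so $f+e=f$. If $e=2f+y$, then $f+y\in M^\sharp$ is inverse to $f$. So $M^\sharp$ is a group, and $y\mapsto y+e$ is a homomorphism $M\to M^\sharp$ which is the identity on $M^\sharp$. Since $e$ vanishes in the group completion, the lemma follows.
\end{proof}

\subsection{Quasi-free algebras}\label{subsec:qf}
Let $A$ be generated by $g_1,\dots,g_m$. Let $F_n$ be the span of the words of length at most $n$, so that $F_0=\ell$ and $F_n=0$ for $n<0$. Starting with $1$, extend a basis of $F_{n-1}$ to one of $F_n$ by words $w$ of length $|w|=n$. We obtain a basis $\fB$ of $A$, with coordinate functionals $w^*$.

Write $H$ for the vector space underlying $A$, and $\lambda(a),\rho(a)\in\End(H)$ for left and right multiplication by $a$. A linear map $f\colon H\otimes X\to H\otimes Y$ has \emph{order at most $s$} if $f(F_n\otimes X)\subset F_{n+s}\otimes Y$ for all $n$. For matrices of maps this is meant entrywise. Orders add under composition. An endomorphism $f$ of negative order is locally nilpotent, so $1+f$ is invertible.

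For a unital algebra $R$, let $\cE(R)$ be the algebra of endomorphisms of the right $R$-module $H\otimes R$. It contains $\End(H)\otimes R$. We abbreviate $\lambda(a)\otimes1$ to $\lambda(a)$. The space $H\otimes A$ is the free $A$-bimodule of rank one, and its bimodule endomorphisms form the subalgebra $\rho(A)\otimes A\subset\cE(A)$. The bimodule map
\[
d=(\rho(g_i)\otimes1-1\otimes g_i)_{i=1}^m\colon (H\otimes A)^m\to H\otimes A
\]
has as its image the kernel of the multiplication. Define $\pi\in\End(H)$ and $\sigma\in\cE(A)$ by
\[
\pi(x)=1^*(x)1,\qquad \sigma(x\otimes y)=1\otimes xy.
\]

\begin{lem}\label{lem:fox}
Assume that $A$ is quasi-free. There are an integer $c\ge1$, an idempotent $p\in M_m(\rho(A)\otimes A)$ of order at most $c$, and a right $A$-linear map $h\colon H\otimes A\to(H\otimes A)^m$ such that
\begin{equation}\label{eq:contraction}
dp=d,\quad ph=h,\quad hd=p,\quad dh=1-\sigma,\quad \sigma d=0,\quad h\pi=0 .
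\end{equation}
Moreover, if we write $h(x\otimes1)=\sum_{w\in\fB}h_w(x)\otimes w$ and $\sigma(x\otimes1)=\sum_{w\in\fB}\sigma_w(x)\otimes w$, then:
\begin{enumerate}[i)]
\item $h_w$ and $\sigma_w$ have order at most $2c-|w|$;
\item $h_w$ and $\sigma_w$ commute with each $\lambda(a)$ up to operators of finite rank.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\im d$ is projective, there is an idempotent bimodule endomorphism $p$ with $\ker p=\ker d$. Then $dp=d$, and $d$ is injective on $\im p$. Choose $c\geq 1$ so that the entries of $p$ lie in $\rho(F_c)\otimes F_c$. Let $e_1,\dots,e_m$ be the standard basis of $\ell^m$. Define a right $A$-linear map $\nabla$ on the basis words $x=g_{i_1}\cdots g_{i_n}$, $|x|=n$, by
\[
\nabla(x\otimes1)=\sum_{s=1}^n (g_{i_1}\cdots g_{i_{s-1}}\otimes g_{i_{s+1}}\cdots g_{i_n})\,e_{i_s},
\]
and put $h=p\nabla$. The sum $d\nabla(x\otimes1)$ telescopes to $x\otimes1-1\otimes x$, so $dh=1-\sigma$. Clearly $\sigma d=0$ and $h\pi=0$. Hence $d(hd)=d=dp$, and $hd=p$ by injectivity of $d$ on $\im p$.

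For $x$ as above, the entries of $h(x\otimes1)$ lie in $\sum_s F_{s-1+c}\otimes F_{n-s+c}$. The $s$-th summand contributes to $h_w(x)$ only if $|w|\le n-s+c$, and then $s-1+c< n+2c-|w|$. Also $\sigma_w(x)=w^*(x)1$. This proves i), and it proves ii) for $\sigma_w$.

Finally, for $a,x\in A$ we have
\[
h(ax\otimes1)-\lambda(a)h(x\otimes1)=h(a\otimes1)x,
\]
because both sides lie in $\im p$ and $d$ sends both to $a\otimes x-1\otimes ax$. The right-hand side lies in $(H_a\otimes A)^m$, for a finite-dimensional subspace $H_a\subset H$ independent of $x$. This proves ii).
\end{proof}

\section{Cones, suspensions and the algebra \texorpdfstring{$\cO$}{O}}\label{sec:O}

Let $\Gamma$ be Wagoner's cone \cite{wagoner}, the algebra of $\N\times\N$ matrices over $\ell$ with finitely many nonzero entries in each row and each column. Put $\Sigma=\Gamma/M_\infty$, and write $\bar x$ for the class of $x$ in $\Sigma$. Infinite repetition is a homomorphism $x\mapsto x^\infty$ of $\Gamma$. There is an isomorphism of right modules $\Gamma^2\cong\Gamma$ which carries $\diag(x,x^\infty)$ to $x^\infty$ for all $x$. By the Eilenberg swindle, for unital $R$ the algebra $\Gamma\otimes R$ is zero in $kk$ and has trivial $K$-theory, and
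\begin{equation}\label{eq:swindle}
G(A,\Gamma\otimes R)=0 .
\end{equation}

\begin{defn}
Put
\[
D=\{(X,\gamma,Y)\in\Gamma\times\Sigma[t]\times\Gamma:\ \gamma(0)=\bar X,\ \gamma(1)=\bar Y\},\qquad \eps=(0,0,e_{1,1})\in D .
\]
Let $\cO_1$ be the corner of $M_2(D)$ at the idempotent $\diag(1_D,\eps)$. Put $\cO_n=\cO_1^{\otimes n}$, and let $\cO$ be the union of the $\cO_n$ along the maps $x\mapsto x\otimes1$.
\end{defn}

We regard $D$ as the upper left corner of $\cO_1$, which is a full corner. There is a unital \emph{diagonal} homomorphism $\Gamma\to D$, $X\mapsto(X,\bar X,X)$.

\begin{prop}\label{prop:O}
Let $R$ be a unital algebra.
\begin{enumerate}[i)]
\item The inclusion $R\to R\otimes\cO_n$ is a $kk$-equivalence.
\item For every $k$, the right module $\cO_1^k$ is a direct summand of $\cO_1$.
\item For every homomorphism $\phi\colon A\to M_n(R)$, we have $[\phi\otimes1]=[\phi\otimes\eps]$ in $G(A,R\otimes\cO_1)$.
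\item The canonical map $K_0(R\otimes\cO)\to KH_0(R\otimes\cO)\cong KH_0(R)$ is bijective.
\end{enumerate}
\end{prop}
\begin{proof}
The elements $(0,0,Y)$ form an ideal of $D$ isomorphic to $M_\infty$. The quotient is $\{(X,\gamma):\gamma(0)=\bar X\}$, which is homotopy equivalent to $\Gamma$. So $\eps$ defines a $kk$-equivalence $\ell\to D$. The unit of $\cO_1$ is equivalent to $1_D\oplus\eps$, and $1_D$ comes from $\Gamma$. Now (K1) gives i), and \eqref{eq:swindle} gives iii). For ii), note that $\cO_1^k$ is a summand of $(1_D\cO_1)^{2k}\cong1_D\cO_1$.

We prove iv). Excision in nonpositive degrees gives $K_{-1}(S)\cong K_0(S\otimes\Sigma)$ for every algebra $S$. So (K3) reads
\begin{equation}\label{eq:KH}
KH_0(S)=\colim_n K_0(S\otimes(\Omega\otimes\Sigma)^{\otimes n}).
\end{equation}
By naturality, the transition maps are given by product with the image $\beta\in K_0(\Omega\otimes\Sigma)$ of $[1]\in K_0(\ell)$. As $\ell$ is regular, $\beta$ generates $K_0(\Omega\otimes\Sigma)\cong K_{-1}(\Omega)\cong\Z$.

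Now $\Omega\otimes\Sigma$ is an ideal of $D$ with quotient $\Gamma\times\Gamma$. Hence the inclusion $\iota\colon\Omega\otimes\Sigma\to\cO_1$ is bijective on $K_0$. By i), $[1]$ maps to a generator of $KH_0(\cO_1)\cong\Z$, so $\iota_*\beta=\pm[1]$ in $K_0(\cO_1)$.

If $y\in K_0(R\otimes\cO_k)$ vanishes in $KH_0$, then $y\beta^n=0$ for some $n$ by \eqref{eq:KH}. Applying $\iota^{\otimes n}$, we see that $y$ vanishes in $K_0(R\otimes\cO_{k+n})$. If $x\in KH_0(R)$, then $x\beta^n$ comes from $K_0$ for some $n$. Applying $\iota^{\otimes n}$, we see that $x$ comes from $K_0(R\otimes\cO_n)$.
\end{proof}

We identify $kk(A,R\otimes\cO_n)$ with $kk(A,R)$. If $A$ is finitely generated, then representations over $R\otimes\cO$ are defined over some $R\otimes\cO_n$, and so are isomorphisms and homotopies between them. We thus have a map
\begin{equation}\label{eq:j}
j\colon G(A,R\otimes\cO)=\colim_nG(A,R\otimes\cO_n)\longrightarrow kk(A,R).
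\end{equation}

\section{Duality}\label{sec:duality}

In this section $A$ is finitely generated, quasi-free and infinite-dimensional. We keep the notation of Section \ref{subsec:qf}.

\subsection{The dual algebra}
We first realize $\Gamma$ on $H$; compare \cite{gmm}. Let $H^\vee\subset H^*$ be the smallest subspace which contains all the $w^*$ and is stable under the transposes of the $\lambda(g_i)$, the $\rho(g_i)$, the $\sigma_w$ and the entries of the $h_w$. It has countable dimension, and its pairing with $H$ is nondegenerate. Hence $H$ and $H^\vee$ have dual bases starting with $1$ and $1^*$. Indeed, given finitely many biorthogonal pairs, the pairing stays nondegenerate on their annihilators, and one applies the Gram--Schmidt process alternately to spanning sequences of $H$ and of $H^\vee$.

These bases identify $\Gamma$ with the algebra of operators on $H$ whose transpose preserves $H^\vee$. The ideal $M_\infty=H\otimes H^\vee$ consists of the finite rank elements of $\Gamma$, and $\pi=e_{1,1}$. Put
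\[
\cP=\{f\in\Gamma:[f,\lambda(a)]\in M_\infty\text{ for all }a\in A\},\qquad \fm=\{f\in\cP: f\text{ has order at most }-1\}.
\]
The algebra $\cP$ contains $M_\infty$ and $\rho(A)$. By Lemma \ref{lem:fox}, it also contains the $\sigma_w$ and the entries of the $h_w$. An element of $\cP\otimes R$ of negative order lies in $\fm\otimes R$, as one sees by expanding it in a basis of $R$.

\begin{defn}
The \emph{dual algebra} of $A$ is the unital subalgebra
\[
Z=\{(X,\gamma,Y)\in D:\ X\in\rho(A),\ \gamma\in(\cP/M_\infty)[t],\ Y\in\ell1\oplus\fm\}
\]
of $D$.
\end{defn}

\subsection{Idempotents as homomorphisms}
The first two components of an element of $Z$ commute with $\lambda(A)$, but the third need not. The next lemma corrects this. Its point is that the result lies in the algebraic tensor product $\Gamma\otimes R$, although $v^{-1}$ usually does not.

\begin{lem}\label{lem:transport}
Let $R$ be unital, and let $P\in M_n(\cP\otimes R)$ and $e\in M_n(R)$ be idempotents. Suppose that $v=evP\in M_n(\cP\otimes R)$ restricts to a bijection $P(H\otimes R)^n\to e(H\otimes R)^n$. For each $a\in A$ there is a unique $\psi(a)\in M_n(\Gamma\otimes R)$ such that
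\begin{equation}\label{eq:transport}
P\psi(a)=\psi(a),\qquad v\psi(a)=\lambda(a)v .
\end{equation}
The map $\psi$ is a homomorphism, and $\psi(a)\equiv P\lambda(a)$ modulo $M_n(M_\infty\otimes R)$.
\end{lem}
\begin{proof}
Let $v^{-1}=Pv^{-1}e\in M_n(\cE(R))$ satisfy $v^{-1}v=P$ and $vv^{-1}=e$. The unique solution of \eqref{eq:transport} in $M_n(\cE(R))$ is
\[
\psi(a)=v^{-1}\lambda(a)v=P\lambda(a)+v^{-1}[\lambda(a),v].
\]
It is multiplicative because $e$ commutes with $\lambda(A)$. The commutator has entries in $M_\infty\otimes R$, so it remains to see that $M_\infty\otimes R$ is a left ideal of $\cE(R)$. Let $f\in\cE(R)$, $\xi\in H$, $\omega\in H^\vee$ and $r\in R$. If $f(\xi\otimes r)=\sum_i\xi_i\otimes r_i$, then $f\circ((\xi\otimes\omega)\otimes r)=\sum_i(\xi_i\otimes\omega)\otimes r_i$, and this sum is finite.
\end{proof}

Let $z=(X,\gamma,Y)\in M_n(Z\otimes R)$ be an idempotent. Write $Y=e+Y'$, where $e\in M_n(R)$ is idempotent and $Y'\in M_n(\fm\otimes R)$. The operator
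\[
U=eY+(1-e)(1-Y)=1+(2e-1)Y'
\]
is invertible in $M_n(\cE(R))$, and $UY=eY=eU$. So $v=eY$ maps $\im Y$ bijectively onto $\im e$. Let $\psi$ be the homomorphism given by Lemma \ref{lem:transport} with $P=Y$. We obtain a homomorphism
\[
\theta(z)\colon A\to M_n(D\otimes R),\qquad \theta(z)(a)=\big(\lambda(a)X,\ \overline{\lambda(a)}\gamma,\ \psi(a)\big).
\]

\begin{lem}\label{lem:theta}
The assignment $z\mapsto\theta(z)$ induces a group homomorphism
\[
\theta\colon K_0(Z\otimes R)\to G(A,D\otimes R)\to G(A,R\otimes\cO_1).
\]
It is natural for all homomorphisms $R\to M_k(R')$, unital or not, where $R$ and $R'$ are unital.
\end{lem}
\begin{proof}
The equations \eqref{eq:transport} determine $\psi$, and they are preserved by block sums and by homomorphisms of coefficients. So $z\mapsto\theta(z)$ is additive and natural. Equivalent idempotents become conjugate by a product of elementary matrices after adding zero blocks. They are then joined by an idempotent over $Z\otimes R[s]$, and naturality shows that the corresponding representations are homotopic.
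\end{proof}

\subsection{The fundamental class}

\begin{thm}\label{thm:fundamental}
There is an idempotent matrix $u$ over $Z\otimes A$ such that $\theta([u])=[\id_A\otimes1]$ in $G(A,A\otimes\cO_1)$.
\end{thm}
\begin{proof}
Consider the operators
\[
\tilde d=\begin{pmatrix}d&\pi\end{pmatrix},\qquad \tilde h=\begin{pmatrix}h\\ \sigma\end{pmatrix},\qquad \tilde p=\begin{pmatrix}p&0\\0&\pi\end{pmatrix}.
\]
From \eqref{eq:contraction}, $\pi\sigma=\sigma$ and $\sigma\pi=\pi$, we get $\tilde d\tilde h=1$ and $\tilde h\tilde d=\tilde p$. The entries of $\tilde d$ and $\tilde p$ lie in $\cP\otimes A$, and $\tilde d$ has order at most $1$. Put $N=5c+4$ and truncate $\tilde h$ to
\[
q=\sum_{|w|\le N}\begin{pmatrix}h_w\\ \sigma_w\end{pmatrix}\otimes w\in(\cP\otimes A)^{m+1}.
\]
By Lemma \ref{lem:fox}, both $q$ and $\tilde h$ have order at most $2c$, and $\tilde h-q$ has order at most $2c-N-1$. In particular,
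\[
\kappa:=1-\tilde dq=\tilde d(\tilde h-q)
\]
is an element of $\cP\otimes A$ of negative order.

On $(H\otimes A)^{m+1}\oplus(H\otimes A)$, put
\[
T=\begin{pmatrix}1&0\\ \tilde d&1\end{pmatrix}\begin{pmatrix}1&-q\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \tilde d&1\end{pmatrix}=\begin{pmatrix}1-q\tilde d&-q\\(1+\kappa)\tilde d&\kappa\end{pmatrix},\quad
P=\begin{pmatrix}\tilde p&0\\0&0\end{pmatrix},\quad e=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Let $T_\infty$ be the same product with $\tilde h$ in place of $q$. Then $T_\infty=\left(\begin{smallmatrix}1-\tilde p&-\tilde h\\ \tilde d&0\end{smallmatrix}\right)$, so $T_\infty PT_\infty^{-1}=e$. The operators $T^{\pm1}$ and $T_\infty^{\pm1}$ have order at most $2c+2$. The differences $T-T_\infty$ and $T^{-1}-T_\infty^{-1}$ have order at most $2c-N+1$. Hence, for $Y=TPT^{-1}$, the difference
\[
Y-e=(T-T_\infty)PT^{-1}+T_\infty P(T^{-1}-T_\infty^{-1})
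\]
has order at most $5c+3-N=-1$. Its entries lie in $\cP\otimes A$, and so in $\fm\otimes A$.

Let $T(t)$ be obtained from the product defining $T$ by replacing $\tilde d$ and $q$ with $t\tilde d$ and $tq$. Put $X=\diag(p,0,0)$, and note that $\bar X=\bar P$. Then
\[
u=\big(X,\ \overline{T(t)}\,\bar X\,\overline{T(t)}^{\,-1},\ Y\big)
\]
is an idempotent in $M_{m+2}(Z\otimes A)$.

We now compute $\theta(u)$. Conjugation by the unit $(1,\overline{T(t)},T)$ of $M_{m+2}(D\otimes A)$ turns it into
\begin{equation}\label{eq:conjugated}
a\mapsto\big(\lambda(a)X,\ \overline{\lambda(a)X},\ \psi_1(a)\big),\qquad \psi_1(a)=T^{-1}\psi(a)T.
\end{equation}
Here $\psi_1$ solves \eqref{eq:transport} for the idempotent $P$ and the operator $eYT=eTP$. This operator is the value at $s=1$ of
\[
v_s=\begin{pmatrix}0&0\\(1+s\kappa)\tilde d&0\end{pmatrix}.
\]
Over $A[s]$, the operator $v_s$ maps $\im P$ bijectively onto $\im e$. Indeed, $\tilde d$ maps $\im\tilde p$ bijectively onto $H\otimes A$, and $s\kappa$ has negative order. Lemma \ref{lem:transport} gives a homomorphism $\psi_s$ over $\Gamma\otimes A[s]$ with $\overline{\psi_s(a)}=\overline{\lambda(a)X}$. So, up to homotopy, we may replace $\psi_1$ in \eqref{eq:conjugated} by $\psi_0$. Omitting a zero block,
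\[
\psi_0(a)=\tilde h\lambda(a)\tilde d=\begin{pmatrix}\lambda(a)p&h\lambda(a)\pi\\0&\pi\otimes a\end{pmatrix}.
\]
The upper right block has entries in $M_\infty\otimes A$. Scaling it to zero is a further homotopy, which leaves the first two components unchanged. We arrive at the direct sum of $a\mapsto\eps\otimes a$ and a homomorphism which factors through the diagonal $\Gamma\otimes A\to D\otimes A$. The second summand has class zero by \eqref{eq:swindle}, and Proposition \ref{prop:O} iii) finishes the proof.
\end{proof}

\section{The relationship between \texorpdfstring{$kk$}{kk}-maps and algebra maps}\label{sec:maps}

\subsection{Virtual representations}

\begin{thm}\label{thm:stable}
If $A$ is finitely generated and quasi-free, then the map $j\colon G(A,B\otimes\cO)\to kk(A,B)$ of \eqref{eq:j} is bijective for every unital algebra $B$.
\end{thm}
\begin{proof}
Both sides turn finite products in the variable $A$ into direct sums. Replacing $A$ by $A\times\ell[x]$ if necessary, we may assume that it is infinite-dimensional. Let $Z$ and $u$ be as in Section \ref{sec:duality}. Each $\xi\in kk(A,B)$ gives an element $\xi_*[u]\in KH_0(Z\otimes B)$.

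We first prove injectivity. Let $\phi$ and $\phi'$ be homomorphisms from $A$ to matrices over $R=B\otimes\cO_n$ with $j(\phi)=j(\phi')$. Then $\phi_*[u]$ and $\phi'_*[u]$ agree in $KH_0(Z\otimes R)$. By Proposition \ref{prop:O} iv), after increasing $n$ they agree in $K_0(Z\otimes R)$. Lemma \ref{lem:theta} and Theorem \ref{thm:fundamental} give
\[
[\phi\otimes1]=\theta(\phi_*[u])=\theta(\phi'_*[u])=[\phi'\otimes1]\quad\text{in }G(A,B\otimes\cO_{n+1}).
\]

For surjectivity, define $\tau_B\colon KH_0(Z\otimes B)\to kk(A,B)$ as follows. Represent a class by an element $y\in K_0(Z\otimes B\otimes\cO_n)$, and send it to $j(\theta(y))\in kk(A,B\otimes\cO_{n+1})=kk(A,B)$. By Proposition \ref{prop:O} iv) and Lemma \ref{lem:theta}, this is well defined and natural in the unital algebra $B$. The image of $\tau_B$ is contained in that of $j$. It therefore suffices to show that
\[
\eta_B\colon kk(A,B)\to kk(A,B),\qquad \eta_B(\xi)=\tau_B(\xi_*[u]),
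\]
is the identity.

For an arbitrary algebra $B$ with unitalization $B^+$, the group $kk(A,B)$ is the kernel of $kk(A,B^+)\to kk(A,\ell)$. We define $\eta_B$ by restricting $\eta_{B^+}$ to this kernel. If $B$ is unital this agrees with the previous definition, by naturality for the projection $B^+\to B$. Now $\eta$ is natural for all algebra homomorphisms, and hence for all arrows of $kk$ by (K2). Theorem \ref{thm:fundamental} says that $\eta_A(\id_A)=\id_A$. So $\eta_B(\xi)=\xi\circ\eta_A(\id_A)=\xi$.
\end{proof}

\begin{coro}\label{coro:colim}
If $A$ is finitely generated and quasi-free, then the functor $kk(A,-)$ on algebras is a direct summand of $KH_0(Z\otimes-)$ for some algebra $Z$. In particular, it commutes with filtered colimits.
\end{coro}
\begin{proof}
As above, we may assume that $A$ is infinite-dimensional. We have shown that $\tau$ is a natural left inverse of $\xi\mapsto\xi_*[u]$ on unital algebras. This extends to all algebras by unitalization. The last assertion follows from (K3).
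\end{proof}

\subsection{Absorption}
To pass from virtual representations to homomorphisms, we show that a compression which is correct on short words can be deformed to a direct summand. No stabilization is involved in this step.

\begin{prop}\label{prop:absorb}
Let $A$ be finitely generated and quasi-free, and let $c$ be as in Lemma \ref{lem:fox}. Let $X$ and $Y$ be representations of $A$ over a unital algebra $R$. Suppose that there are $R$-linear maps $x\colon X\to Y$ and $y\colon Y\to X$ such that $xay=a$ on $Y$ for all $a\in F_{2c+1}$. Then $X$ is homotopic to $Y\oplus Y'$ for some representation $Y'$.
\end{prop}
\begin{proof}
Tensor $d$, $p$, $h$ and $\sigma$ with $X$ over $A$. We obtain $R$-linear maps $d_X$, $p_X$, $h_X$ and $\sigma_X$ between sums of copies of $H\otimes X$, which satisfy \eqref{eq:contraction}. The first two are maps of $A$-$R$-bimodules, with $A$ acting through $\lambda$, and $\coker d_X=X$. The same holds for $Y$. Write $x$ and $y$ also for the bimodule maps $1\otimes x$ and $1\otimes y$, and note that $xy=1$.

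Put $\delta=xd_X-d_Yx$. Using $d_Xh_X=1-\sigma_X$ and $d_Yh_Y=1-\sigma_Y$, we find
\[
\delta h_Xy=(\sigma_Y-x\sigma_Xy)+d_Y(h_Y-xh_Xy).
\]
By hypothesis, only words $w$ with $|w|>2c+1$ contribute to the two differences. By Lemma \ref{lem:fox} i), the differences have order at most $-2$. So $\delta h_Xy$ has negative order. Since $(y\delta h_X)^{k+1}=y(\delta h_Xy)^k\delta h_X$, the operator $y\delta h_X$ is locally nilpotent. Thus $1-sy\delta h_X$ is an $R[s]$-linear automorphism of $(H\otimes X)[s]$.

Consider the map of $A$-$R[s]$-bimodules
\[
d_s=d_X-sy\delta\colon(\im p_X)[s]\longrightarrow(H\otimes X)[s].
\]
As $h_Xd_X=p_X$, we have $d_s=(1-sy\delta h_X)d_X$. Hence $\coker d_s$ is isomorphic to $X[s]$ as an $R[s]$-module. It is therefore a representation over $R[s]$, and gives a homotopy from $X$ to $X'=\coker d_1$. Finally, $xd_1=xd_X-\delta=d_Yx$, so $x$ induces a surjection of bimodules $X'\to\coker d_Y=Y$. This surjection splits over $R$, so its kernel $Y'$ is a representation. Now apply Lemma \ref{lem:reps} i).
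\end{proof}

Every finitely generated quasi-free algebra $A$ has a unital homomorphism to $\Gamma$. We take $\lambda$ if $A$ is infinite-dimensional, and an infinite repetition of $\lambda$ otherwise. Let $\chi_A\colon A\to\Gamma\to D\subset\cO_1$ be its composite with the diagonal. This is a full representation over $\cO_1$.

\begin{prop}\label{prop:full}
Let $A$ be finitely generated, quasi-free and central simple, and let $B$ be unital. Then $j$ is a bijection from the set of homotopy classes of full representations of $A$ over $B\otimes\cO$ onto $kk(A,B)$.
\end{prop}
\begin{proof}
Put $R=B\otimes\cO$. Full representations over $R$ exist, since $\chi_A$ gives one. By Lemma \ref{lem:monoid} and Theorem \ref{thm:stable}, it suffices to show that the full classes are exactly the elements of $\cV(A,R)^\sharp$. An element of $\cV(A,R)^\sharp$ has a full summand, so it is full by Lemma \ref{lem:reps} ii).

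Conversely, let $X$ be full and let $Y$ be any representation. Choose a basis $(a_i)$ of $F_{2c+1}$. The bimodule $A$ is simple with endomorphism ring $\ell$. By Jacobson's density theorem, there are finitely many $s_{ik},t_{ik}\in A$ with $\sum_ks_{ik}a_{i'}t_{ik}=\delta_{i,i'}$. Since $X$ is full, there are finitely many $R$-linear maps $x_l\colon X\to Y$ and $y_l\colon Y\to X$ with $\sum_lx_ly_l=1$. The row $x=(a_ix_ls_{ik})_{i,k,l}$ and the column $y=(t_{ik}y_l)_{i,k,l}$ are maps between some $X^r$ and $Y$, and $xa_iy=a_i$ for all $i$. By Proposition \ref{prop:absorb}, $[Y]$ is a summand of $[X^r]$.

Now $X$ is extended from some $B\otimes\cO_n$. Applying Proposition \ref{prop:O} ii) to the next tensor factor, we see that $X^r$ is a direct summand of the representation $X$. Hence $[Y]$ is a summand of $[X]$.
\end{proof}

\subsection{Unital homomorphisms}

\begin{lem}\label{lem:unital}
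Let $B$ be unital and put $R=B\otimes\cO$.
\begin{enumerate}[i)]
\item A full representation of $A$ over $R$ whose underlying module has class $[1]\in KH_0(B)$ is isomorphic to one given by a unital homomorphism $A\to R$.
\item If two unital homomorphisms $f,g\colon A\to R$ are homotopic as representations, then $f\sim_{\ad}g$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{prop:O} ii), a finitely generated projective $R$-module $P$ has each $P^r$ as a summand. If $P$ is a generator, it therefore has every finitely generated projective module as a summand. By Lemma \ref{lem:monoid}, such a $P$ is determined up to isomorphism by its class in $K_0(R)=KH_0(B)$. This proves i).

For ii), take a chain of elementary homotopies from $f$ to $g$. Each link is a representation over $R[t]=B[t]\otimes\cO$. Proceeding along the chain, Lemma \ref{lem:reps} ii) shows that each link is full. By homotopy invariance of $KH_0$, its underlying module has class $[1]$. By i), each link is given by a unital homomorphism $A\to R[t]$. Consecutive endpoints are isomorphic, that is, conjugate by a unit of $R$. Conjugating the links one after another gives $f\sim\ad(U)\circ g$ for some unit $U$.
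\end{proof}

\begin{thm}\label{thm:maps}
Let $A$ be finitely generated, quasi-free and central simple. For every unital algebra $B$, the map
\begin{equation}\label{eq:unital}
j\colon\{\text{unital homomorphisms }A\to B\otimes\cO\}/\!\sim_{\ad}\ \longrightarrow\ kk(A,B)_1
\end{equation}
is bijective.
\end{thm}
\begin{proof}
If a representation has class $\xi\in kk(A,B)$, then its underlying module has class $\xi_*[1_A]$. So the theorem follows from Proposition \ref{prop:full} and Lemma \ref{lem:unital}.
\end{proof}

\section{Homotopy classification}\label{sec:clasif}

\begin{defn}\label{defn:stable}
Two unital algebras $A$ and $B$ are \emph{$\cO$-stably homotopy equivalent} if there are integers $n_1<n_2<\cdots$ and unital homomorphisms
\[
A\otimes\cO_{n_1}\to B\otimes\cO_{n_2}\to A\otimes\cO_{n_3}\to B\otimes\cO_{n_4}\to\cdots
\]
such that the composite of any two consecutive maps is homotopic to the inclusion.
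\end{defn}

\begin{thm}\label{thm:clasif}
Let $A$ and $B$ be finitely generated, quasi-free, central simple algebras. The following statements are equivalent:
\begin{enumerate}[(i)]
\item The set $kk(A,B)_1$ contains an isomorphism.
\item The algebras $A$ and $B$ are $\cO$-stably homotopy equivalent.
\end{enumerate}
More generally, (i) and (ii) are equivalent for any two finitely generated unital algebras which satisfy the conclusion of Theorem \ref{thm:maps}.
\end{thm}
\begin{proof}
Assume (ii). By Proposition \ref{prop:O} i), the class of the second map has a left and a right inverse in $kk$. Hence the class of the first map is an isomorphism, and it lies in $kk(A,B)_1$.

Now let $\xi\in kk(A,B)_1$ be invertible. Write $\cO_{(r,s]}$ for the tensor product of the factors $r+1,\dots,s$ of $\cO$, and note that the factors after the $r$-th form a copy of $\cO$. Call a map $\Phi\colon A\otimes\cO_r\to B\otimes\cO_s$ \emph{standard} if
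\[
\Phi=\ad(U)\circ(f\otimes\id_{\cO_r}),
\]
where $U$ is a unit and $f\colon A\to B\otimes\cO_{(r,s]}$ is a unital homomorphism of class $\xi$. Standard maps in the other direction are defined using $\xi^{-1}$. By surjectivity of \eqref{eq:unital}, there is a standard map with $r=0$. By symmetry and induction, it is enough to find, for each standard $\Phi$, a standard $\Psi$ such that $\Psi\Phi$ is homotopic to the inclusion.

Choose a unital homomorphism $g\colon B\to A\otimes\cO_{(s,s']}$ of class $\xi^{-1}$, with $s'>s$. Then
\[
(g\otimes\id_{\cO_s})\circ(f\otimes\id_{\cO_r})=k\otimes\id_{\cO_r},
\]
where $k\colon A\to A\otimes\cO_{(r,s']}$ is unital and has class $\id_A$. By injectivity of \eqref{eq:unital}, after increasing $s'$ there is a unit $V\in A\otimes\cO_{(r,s']}$ such that $\ad(V)\circ k$ is homotopic to the inclusion. The standard map
\[
\Psi=\ad\big(V\cdot(g\otimes\id_{\cO_s})(U)^{-1}\big)\circ(g\otimes\id_{\cO_s})
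\]
satisfies $\Psi\Phi=(\ad(V)\circ k)\otimes\id_{\cO_r}$, which is homotopic to the inclusion.
\end{proof}

The last assertion of the theorem also applies to some algebras which are not quasi-free. Recall that $L_2$ is zero in $kk$ \cite{cm1}.

\begin{coro}\label{coro:L2}
Let $A_1,\dots,A_r$, with $r\geq1$, be finitely generated, quasi-free, central simple algebras which are zero in $kk$. Then $A=A_1\otimes\cdots\otimes A_r$ is $\cO$-stably homotopy equivalent to $L_2$. In particular, this holds for $A=L_2\otimes L_2$.
\end{coro}
\begin{proof}
The algebra $A$ is zero in $kk$, so by Theorem \ref{thm:clasif} it suffices to show that \eqref{eq:unital} is bijective for $A$. By Proposition \ref{prop:full}, for large $n$ the representations $a\mapsto a\otimes1$ and $a\mapsto1\otimes\chi_{A_i}(a)$ of $A_i$ over $A_i\otimes\cO_n$ are homotopic. Tensor these homotopies, one at a time. We find that the inclusion $A\to A\otimes\cO_{rn}$ is homotopic, as a representation, to $1\otimes\chi$. Here $\chi=\bigotimes_i\chi_{A_i}$ is a full representation over $\cO_{rn}$ whose underlying module has class zero.

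Let $f\colon A\to B\otimes\cO_k$ be unital. Pushing the homotopy forward along $f$ shows that, over $B\otimes\cO_k\otimes\cO_{rn}$, the representation $f\otimes1$ is homotopic to $1\otimes\chi$. The latter does not depend on $f$. By Lemma \ref{lem:unital} ii), the source of \eqref{eq:unital} has at most one element. The target has at most one element too, and it is nonempty only if $[1_B]=0$. In that case Lemma \ref{lem:unital} i), applied to $1\otimes\chi$, shows that the source is nonempty.
\end{proof}

By \cite{cm}, the following question has a positive answer for Leavitt path algebras of finite graphs. We leave the general case open.

\begin{ques}\label{q:final}
Let $A$ and $B$ be finitely generated, quasi-free, central and purely infinite simple. If they are $\cO$-stably homotopy equivalent, are they homotopy equivalent?
\end{ques}

\end{document}
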